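\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\mo}{\overline{m_0}}

\title{Sharp conditions on the final cost for $H^1$ regularity\\ in congestion-penalized Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For variational Mean Field Games on the torus, Prosinski and Santambrogio proved that a suitable function $J(m)$ of the optimal density is $H^1$ up to the final time, provided that the final cost $\Psi$ is $C^{1,1}$ and the penalization $G$ satisfies a polynomial growth condition. We remove the growth condition and require only that $\Psi$ be semiconcave. For $G(m)=m^q/q$ we then find how rough $\Psi$ can be. If $q\le3$, a final cost with H\"older gradient gives this regularity for all horizons and initial data if and only if it belongs to $H^{3/2}$. If $q>3$, the optimal H\"older class is $C^{1,(q-1)/(q+1)}$, endpoint included. The main tool is a trace inequality for the final density which remains valid in the presence of vacuum.
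\end{abstract}

\section{Introduction}

Mean Field Games (MFG) were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria among a continuum of small players. We are concerned with deterministic games in which a player pays a running price $g(m)$, increasing with the density $m$ at her position, and a price $\Psi$ at the final time $T$. The equilibria minimize a convex energy, where congestion enters through the primitive $G$ of $g$; see \cite{Ca,BCS}.

Using a duality argument which goes back to Brenier \cite{Br}, Prosinski and Santambrogio \cite[Theorem 5.6]{PS} proved that $J(m)\in H^1_{loc}((0,T]\times\T)$, where $J$ measures the convexity of $G$ (for instance $J(m)=m^{q/2}$ if $G(m)=m^q/q$). They assume that $\Psi\in C^{1,1}$ and that $G((1+a)m)\le(1+Ca)G(m)+C$ for small $a$, a condition called (Hpol). For the space derivatives they observe that $\Psi\in W^{2,q/(q-1)}$ can be used instead.

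Graber and M\'esz\'aros \cite{GM} treated more general Hamiltonians and reached $t=0$, for couplings of power growth and data in $W^{2,\infty}$, with the time derivative of $m^{q/2}$ in $L^1$. An $L^2$ bound on this derivative, away from both ends of the time interval, is in \cite{GMST}. Local $L^\infty$ bounds on $m$ are due to Lavenant and Santambrogio \cite{LS}. A different line of work starts from P.-L.~Lions' reduction of the system to a degenerate elliptic equation \cite{Li}; see \cite{Mu,Po}, and \cite{CMP,Mu2} for much finer results in dimension one. To our knowledge, the Sobolev estimates available up to $t=T$ all use two derivatives of $\Psi$, and no necessary condition on $\Psi$ was known.

In the model case
$$\min\left\{\int_0^T\!\!\int_{\T}\tfrac12\big(m|v|^2+m^2\big)+\int_{\T}\Psi\,dm_T\;:\;\partial_tm+\nabla\cdot(mv)=0,\ m_0=\mo\right\}$$
our result reads as follows. Let $\Psi\in C^{1,\beta}$ for some $\beta>0$. Then $m$ is $H^1$ up to the final time, for every $T$ and every $\mo$, if and only if $\Psi\in H^{3/2}$. More generally, we prove that $J(m)\in H^1_{loc}((0,T]\times\T)$ in each of the following situations (Theorem \ref{main}):
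\begin{itemize}
\item $G$ is any finite, convex and superlinear function, and $\Psi$ is semiconcave;
\item $G''(m)$ is comparable to $m^{q-2}$ with $1\le q\le3$, and $\Psi\in H^{3/2}$ has a Dini continuous gradient;
\item $G''(m)$ is comparable to $m^{q-2}$ with $q>3$, and $\Psi$ belongs to a class which contains $C^{1,(q-1)/(q+1)}$.
\end{itemize}
The first statement contains the theorem of \cite{PS}. The other two are sharp, in the sense of Corollary \ref{sharp}. We stay in the setting of \cite{PS}: the domain is the torus, the Hamiltonian is quadratic, and nothing is claimed at $t=0$.

Section \ref{SecMod} describes the problem and the assumptions. In Section \ref{SecDual} duality is used to approximate a minimizer by smooth solutions, whose densities are bounded in Section \ref{SecBound}. Section \ref{SecSpace} contains the trace inequality and the space estimate, Section \ref{SecTime} the time estimate, and Section \ref{SecSharp} the converse results.

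\section{The model and the assumptions on the data}\label{SecMod}

We write $Q_\tau=(\tau,T)\times\T$ and $Q=Q_0$, and identify functions on $\T=\R^d/\mathbb Z^d$ with periodic functions. The symbols $\nabla$ and $\nabla^2$ refer to the space variables, and $D=(\partial_t,\nabla)$. We fix an even smooth probability density $\rho$ supported in $B_{1/2}$ and put $\rho_r=r^{-d}\rho(\cdot/r)$.

Formally, the value function $u$ of a player and the density $m$ solve
$$-\partial_tu+\tfrac12|\nabla u|^2=g(m),\qquad \partial_tm-\nabla\cdot(m\nabla u)=0,\qquad u(T)=\Psi,\quad m_0=\mo .$$
This is the optimality system for the minimization of
$$\B(m,v)=\iint_Q\Big(\tfrac12m|v|^2+G(m)\Big)+\int_{\T}\Psi\,dm_T$$
among pairs with $m\ge0$, $m,mv\in L^1(Q)$, $\partial_tm+\nabla\cdot(mv)=0$ and $m_0=\mo$. Here $t\mapsto m_t$ is the weakly continuous representative. Throughout, $\Psi$ is Lipschitz, $\mo$ is a probability density for which $\inf\B<\infty$, and $G$ satisfies
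\begin{description}
\item[(Hsuper) --] $G:[0,\infty)\to\R$ is convex and continuous, $G(0)=0$, and $G(s)/s\to\infty$ as $s\to\infty$.
\end{description}
We denote by $g$ the right derivative of $G$ on $(0,\infty)$, and set $G^*(p)=\sup_{s\ge0}(ps-G(s))$.

A continuous function $J:[0,\infty)\to\R$ is called \emph{admissible} if it is locally absolutely continuous on $(0,\infty)$ and $|J'|^2\le g'$ a.e. This covers the functions used in \cite{PS}.

\begin{lemma}\label{J}
If $G(s)+G^*(p)\ge sp+c|J(s)-J_*(p)|^2$ for all $s\ge0$ and $p\in\R$, with $c>0$, then $\sqrt c\,J$ is admissible.
\end{lemma}
\begin{proof}
For $b>0$, the choice $(s,p)=(b,g(b))$ gives $J_*(g(b))=J(b)$. Hence
$$c|J(a)-J(b)|^2\le G(a)-G(b)-g(b)(a-b)\qquad\text{for all }a\ge0 .$$
If $a=0$, the right-hand side tends to $0$ with $b$, so $J$ is continuous at $0$. If $a>0$, it is at most $(a-b)(g(a)-g(b))$. This gives local absolute continuity, by the Cauchy--Schwarz inequality, and $c|J'|^2\le g'$ a.e.
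\end{proof}

For $V:\T\to\R^d$ and $q>3$ we set
$$O_V(x,r)=\fint_{B(x,r)}\fint_{B(x,r)}|V(y)-V(y')|\,dy\,dy',$$
$$\alpha=\frac{q-1}{q+1}\in\Big(\frac12,1\Big),\qquad V^\#(x)=\sup_{0<r\le1}\frac{O_V(x,r)}{r^{\alpha}} .$$
Maximal functions of this kind are studied in \cite{DS}. Our further assumptions are the following.
\begin{description}
\item[(Hconc) --] $\Psi$ is semiconcave: $\nabla^2\Psi\le\Lambda I$ in distributions, for some $\Lambda\ge0$.
\item[(Hq) --] $G\in C^2((0,\infty))$ and $C^{-1}s^{q-2}\le G''(s)\le Cs^{q-2}$ for all $s>0$, with $q\ge1$.
\item[(Htrace) --] $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ satisfies (Hconc), the field $V=\nabla\Psi_2$ has a modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$, and
$$V\in H^{1/2}(\T)\quad\text{if }q\le3,\qquad\qquad V^\#\in L^{1/\alpha}(\T)\quad\text{if }q>3 .$$
\end{description}
We speak of \emph{Case I} when (Hconc) holds, with no further condition on $G$. We speak of \emph{Case II} when (Hq) and (Htrace) hold; a multiple of $s^{q/2}$ is then admissible.

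\begin{remark}\label{classes}
The condition $V^\#\in L^{1/\alpha}$ holds if $V\in C^{0,\alpha}$. It also holds if $V\in W^{\alpha,1/\alpha}$, because Jensen's inequality gives
$$V^\#(x)^{1/\alpha}\le C\int_{B(x,1)}\frac{|V(y)-V(x)|^{1/\alpha}}{|y-x|^{d+1}}\,dy .$$
\end{remark}

\section{Preliminary results on duality}\label{SecDual}

For a Lipschitz function $u$ on $\overline Q$ let
$$p[u]=-\partial_tu+\tfrac12|\nabla u|^2,\qquad \A(u)=\iint_QG^*(p[u])-\int_{\T}u(0)\,\mo .$$
We shall use the following consequence of the Fenchel--Rockafellar theorem; see \cite[Theorem 3.1]{PS} and \cite{Ca}.

\begin{theorem}\label{duality}
The functional $\B$ has a minimizer. If $\Psi\in C^1$, then
$$\inf\{\A(u):u\in C^1(\overline Q),\ u(T)=\Psi\}=-\min\B .$$
\end{theorem}

Testing the continuity equation with $u$ gives, as in \cite[Lemma 3.2]{PS},
\begin{multline}\label{gap}
\A(u)+\B(m,v)=\iint_Q\big(G(m)+G^*(p[u])-m\,p[u]\big)\\
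+\frac12\iint_Qm|v+\nabla u|^2+\int_{\T}(\Psi-u(T))\,dm_T .
\end{multline}
By mollification and dominated convergence, this holds for every Lipschitz $u$.

We call a coupling $g$ \emph{regular} if it is a smooth bijection $(0,\infty)\to\R$ and $\chi(s):=sg'(s)$ satisfies $0<\chi\le C(1+g_+)$. Given such a coupling and $u\in C^2(\overline Q)$, put
$$p=p[u],\qquad m=g^{-1}(p),\qquad v=-\nabla u,\qquad \Dt=\partial_t+v\cdot\nabla .$$
Let $\partial_v^2u=\partial_{tt}u+2v\cdot\nabla\partial_tu+\nabla^2u(v,v)$ be the second derivative of $u$ in the direction $(1,v)$. Since $\Dt p=-\partial_v^2u$, we have
$$\partial_tm+\nabla\cdot(mv)=-\frac m{\chi(m)}\,\Q u,\qquad\text{where}\quad \Q u:=\partial^2_vu+\chi(m)\Delta u .$$
This is the operator of \cite{Li}. Its matrix $(1,v)\otimes(1,v)+\chi\,\mathrm{diag}(0,I)$ is positive definite and is a smooth function of $Du$ alone. In particular, $u-w$ has no interior maximum if $\Q w<\Q u$.

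The convexity of $G^*$ and of $|\cdot|^2$ gives $G^*(p[u+\phi])\ge G^*(p)-m\Dt\phi$. Therefore, for every Lipschitz $\phi$ with $\phi(T)=0$,
\begin{equation}\label{convex}
\A(u+\phi)-\A(u)\ge\int_{\T}\phi(0)(m_0-\mo)-\iint_Q\frac{m}{\chi(m)}\,\phi\,\Q u .
\end{equation}

By a \emph{smooth solution} we mean a function $u\in C^\infty(\overline Q)$ with $\Q u=0$ and $\int m_t=1$ for all $t$. No initial condition is imposed. Differentiating the equations, we obtain
\begin{equation}\label{lagr}
\Dt m=m\Delta u,\qquad \Dt v=\nabla p,\qquad \Dt\Delta u=|\nabla^2u|^2-\Delta p .
\end{equation}

\begin{lemma}\label{exist}
Let $g$ be regular and $\phi\in C^\infty(\overline Q)$. There is a smooth solution $u$ with $u(T)=\phi(T)$ and $\A(u)\le\A(\phi)$.
\end{lemma}
\begin{proof}
For $a\in\R$ put $\phi^a=\phi+a(T-t)$. We first solve $\Q u^a=0$ with $u^a=\phi^a$ at $t=0$ and $t=T$. By the Leray--Schauder theory \cite[Theorem 13.8]{GT}, whose proof is unchanged on $[0,T]\times\T$, it suffices to bound in $C^1$ the solutions with boundary data $\sigma\phi^a$, uniformly for $\sigma\in[0,1]$.

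Let $s$ stand for $t$ or for $T-t$, and let $w_\pm=\sigma\phi^a\pm f(s)$ with $f'\ge1$. The bound on $\chi$ gives $|\Q w_\pm\mp f''|\le C_0f'$, with $C_0$ independent of $f$ and $\sigma$. If $f(0)=0$ and $f'(s)=e^{2C_0(T-s)}$, the functions $w_\pm$ are thus strict barriers. They bound the solution, and its gradient on the boundary. Each component of the gradient solves a linear elliptic equation without zero order term, so the bound extends to $Q$. Hence $u^a$ exists, and it is smooth by Schauder theory.

By \eqref{convex}, $u^a$ minimizes $\A$ for its boundary values. Hence $I(a)=\A(u^a)$ is convex and $I(0)\le\A(\phi)$. Jensen's inequality gives $I(a)\ge TG^*(a-C)-aT-C$. As $G^*(p)\ge\max\{0,2p-G(2)\}$, the function $I$ has a minimum point $a$. Then $b\mapsto\A(u^a+b(T-t))$ is minimal at $b=0$, which means that $\iint_Qm=T$. Since the mass is constant in time, it equals $1$.
\end{proof}

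We now fix a minimizer $(m,v)$ of $\B$ and an admissible $J$, in Case I or II, and regularize the coupling. Let $\pi_n$ be the projection onto $[1/n,n]$ and let $\vartheta_n\in C_c^\infty((0,1/n))$ be a probability density. Define
$$g_n(s)=\int\hat g_n(se^{-\sigma})\vartheta_n(\sigma)\,d\sigma+\frac{\ell(s)}n,\qquad J_n(s)=\int J(\pi_n(se^{-\sigma}))\vartheta_n(\sigma)\,d\sigma .$$
In Case II we take $\hat g_n=g$ and $\ell=\log$. In Case I we take $\hat g_n=g\circ\pi_n$ and a smooth $\ell$, equal to $\log$ on $(0,1]$, with $0<s\ell'(s)\le1$, which tends to infinity so slowly that $m\,\ell(m)_+\in L^1(Q)$. In Case II this integrability follows from $G(m)\in L^1(Q)$.

Let $G_n(s)=\int_0^sg_n$ and $\chi_n=sg_n'$. The couplings $g_n$ are regular. Indeed, in Case I each $\chi_n$ is bounded, while in Case II, with $C$ independent of $n$,
\begin{equation}\label{chin}
C^{-1}\big(s^{q-1}+\tfrac1n\big)\le\chi_n(s)\le C\big(s^{q-1}+\tfrac1n\big),\qquad \chi_n\le C(1+(g_n)_+).
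\end{equation}
The functions $G_n$ and $J_n$ converge to $G$ and $J$ locally uniformly on $[0,\infty)$. By (Hsuper), it follows that $G_n^*\to G^*$ locally uniformly on $\R$. The monotonicity of $g$ and Jensen's inequality give
\begin{equation}\label{GnJn}
G_n(s)\le G(s)+\delta_n+\tfrac1ns\,\ell(s)_+,\qquad |J_n'|^2\le g_n',
\end{equation}
where $\delta_n=\int_0^{1/n}(g(1/n)-g)\to0$.

\begin{proposition}\label{approx}
Along a subsequence there are smooth solutions $u_n$ for the couplings $g_n$, with densities $m^n$, such that $u_n(T)$ is a mollification of $\Psi$ and the following holds: at a.e.\ point of $Q$ where $m^n$ stays bounded, $J_n(m^n)\to J(m)$.
\end{proposition}
\begin{proof}
Let $\A_n,\B_n$ be the functionals built with $G_n$, and put $\Psi^j=\Psi*\rho_{1/j}$. Theorem \ref{duality}, applied with the final cost $\Psi^j$, and a density argument give smooth functions $\phi_j$ with $\phi_j(T)=\Psi^j$ and $\A(\phi_j)+\B(m,v)\to0$. Choose an increasing sequence $n=n(j)$ such that $\A_n(\phi_j)\le\A(\phi_j)+1/j$, and let $u_n$ be given by Lemma \ref{exist} for $g_n$ and $\phi_j$.

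By \eqref{GnJn}, $\limsup\B_n(m,v)\le\B(m,v)$. Hence \eqref{gap}, written for $G_n$, shows that
$$G_n(m)-G_n(m^n)-g_n(m^n)(m-m^n)\to0\quad\text{in }L^1(Q),$$
and a.e.\ along a subsequence. This quantity is at least $G_n(m)+G_n(m^n)-2G_n(\frac{m+m^n}2)\ge0$. So, for a.e.\ $(t,x)$, the function $G$ is affine between $m(t,x)$ and any finite limit point of $m^n(t,x)$. On such an interval $J$ is constant.
\end{proof}

The lemmas and propositions of Sections \ref{SecBound} and \ref{SecSpace} concern these smooth solutions. In them we drop the index $n$ and write $\Psi$ for $u_n(T)$, since mollification preserves (Hconc) and (Htrace) with the same bounds. Constants may depend on $d,T,\tau,G$ and on the original $\Psi$, but not on $\mo$, nor on $n$ once $n$ is large.

\section{Bounds on the density}\label{SecBound}

Bounds of the kind proved in this section were obtained in \cite{LS} under a lower bound on $G''$; see also \cite{Po}. Case I provides no such lower bound, so we give a direct argument. It combines displacement convexity, as used in \cite{GS,LS}, with an averaging over perturbed trajectories in the spirit of \cite{AF} and with a doubling of variables \cite{CIL}.

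\begin{lemma}\label{interior}
Every smooth solution satisfies $p(t,x)\le g(2)+C_d\min\{t,T-t\}^{-2}$, where $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
Adding a linear function of $t$ to $u$, we may assume that $g(2)=0$. Let $N$ be the maximum of $\min\{t,T-t\}^2p_+$. Suppose that $N>0$, and let it be attained at $(t_0,x_0)$. Put
$$r=\tfrac14\min\{t_0,T-t_0\},\qquad I=[t_0-r,t_0+r],\qquad S=\frac N{4r^2}.$$
Then $p\le S$ for $|t-t_0|\le2r$. In this proof $C$ depends only on $d$.

\emph{Step 1.} By \eqref{lagr} and an integration by parts,
$$\frac d{dt}\int mp_+\Delta u\ge\int mp_+|\nabla^2u|^2+\int m|\nabla p_+|^2 .$$
The omitted terms, $m\chi(\Delta u)^21_{\{p>0\}}$ and $p_+g'|\nabla m|^2$, are nonnegative. Multiply by $\zeta(t)^2$, where $\zeta=1$ on $I$, $\zeta=0$ for $|t-t_0|\ge2r$ and $|\zeta'|\le1/r$. Young's inequality gives
$$\int_I\!\int m|\nabla p_+|^2\le d\iint\zeta'^2mp_+\le CS/r .$$
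On $\{p>0\}$ we have $m>2$, so this set has measure at most $1/2$ at each time. The Poincar\'e inequality therefore yields $\int_I\int p_+\le C\sqrt S$.

\emph{Step 2.} For $t<t'$ in $I$ and $x,y\in\R^d$ put $h=t'-t$ and
$$\Theta(t,x,t',y)=u(t,x)-u(t',y)-\frac{|x-y|^2}{2h}.$$
Every Lipschitz path $\gamma$ from $(t,x)$ to $(t',y)$ satisfies
$$u(t,x)-u(t',y)\le\int_t^{t'}\big(\tfrac12|\dot\gamma|^2+p(s,\gamma)\big)ds .$$
The segment gives $\Theta\le hS$. Now add to the segment the term $z\min\{1,\frac{s-t}\ve,\frac{t'-s}\ve\}$ and average over $z\in[-\frac12,\frac12]^d$. We get $\Theta\le d/\ve+2\ve S+\int_I\int p_+$. With $\ve=S^{-1/2}$ this gives $\Theta\le B:=C\sqrt S$.

\emph{Step 3.} We claim that, for $|t-t_0|\le r/2$ and $0<h\le r/2$,
\begin{equation}\label{double}
\Theta\le\Pi(t,t'):=4Br^{-2}\big(rh-h^2+(t-t_0)^2\big).
\end{equation}
This holds if $|t-t_0|=r/2$ or $h=r/2$, and in the limit $h\to0$. If it fails somewhere, then by periodicity $\Theta-\Pi$ has an interior maximum point. At this point $v(t,x)=v(t',y)=(y-x)/h$.

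When either $(t,x)$ or $(t',y)$ moves in the direction $(1,v)$, the term $|x-y|^2/2h$ varies linearly. Hence
$$\partial_v^2u(t,x)\le\partial_t^2\Pi=0,\qquad -\partial_v^2u(t',y)\le\partial_{t'}^2\Pi<0 .$$
As $\Q u=0$, we find $\Delta u(t,x)\ge0>\Delta u(t',y)$. But translating $x$ and $y$ together gives $\Delta u(t,x)\le\Delta u(t',y)$, a contradiction.

Finally take $(t,x)=(t_0,x_0)$ and $y=x_0+hv(t_0,x_0)$ in \eqref{double}, divide by $h$ and let $h\to0$. We obtain $N/(16r^2)=p(t_0,x_0)\le4B/r\le C\sqrt N/r^2$, so $N\le C$.
\end{proof}

From now on $\tau\in(0,T)$ is fixed and $t_1=\tau/2$.

\begin{proposition}\label{bound}
In Cases I and II we have $m\le C$ on $\overline{Q_{t_1}}$ and $\iint_{Q_{t_1}}m|v|^2\le C$.
\end{proposition}
\begin{proof}
Since $g_n(s)\ge G_n(s)/s\to G(s)/s$, a uniform upper bound on $p$ gives one on $m$. The converse holds too, as $g_n(s)$ is bounded above for each fixed $s$. By Lemma \ref{interior}, both $p$ and $m$ are thus bounded above at time $t_1$.

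Let $\psi(t)$ be smooth with $\psi''<0$. Then $\log m-\psi$ has no interior maximum. Indeed, at such a point $\Delta p\le0$ and $\Dt^2\log m\le\psi''<0$, whereas $\Dt^2\log m=|\nabla^2u|^2-\Delta p$ by \eqref{lagr}.

In Case I take $\psi=(d\Lambda+1)t-\ve t^2$ with $\ve$ small. At $t=T$ we have $\Dt\log m=\Delta\Psi<\psi'(T)$. So the maximum of $\log m-\psi$ on $\overline{Q_{t_1}}$ is attained at $t=t_1$, and $m$ is bounded.

In Case II, the choice $\psi=-\ve t^2$ shows that it suffices to bound $p(T,\cdot)$ from above. Put $s=T-t$ and $F=\Psi_1+\Psi_2*\rho_s$. The first derivatives of $\Psi_2*\rho_s$ in $(t,x)$ are convolutions of $\nabla\Psi_2$ with dilates of fixed smooth kernels. The second derivatives are $s^{-1}$ times such convolutions, with kernels of zero mean. Hence
$$|DF|\le C,\qquad D^2F\le\kappa(s)I,\qquad\text{where }\kappa(s)=C(1+\omega(s)/s)\in L^1(0,T).$$
Let $w=F+f(s)$ with $f'\ge1$. Then $|p[w]-f'|\le C$. By \eqref{chin}, the matrix of $\Q$ at $Dw$ has trace at most $C_1f'$, so $\Q w\le f''+C_1\kappa f'$. Choose
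$$f(0)=0,\qquad f'(s)=K\exp\Big(-2C_1\int_0^s\kappa\Big),$$
with $K$ so large that $f'\ge1$ and $p[w]>p$ at time $t_1$. Then $\Q w<0$, so $u-w$ has no interior maximum. It has no maximum at $t=t_1$ either, because there we would have $p\ge p[w]$. Thus $u\le w$, with equality at $t=T$. It follows that $p(T,\cdot)\le p[w](T,\cdot)\le K+C$.

For the last assertion, $-\partial_tu\le p\le C$ gives $u(t_1,\cdot)\le C$, and $mp\ge G(m)\ge-C$. Since $\Dt u=-p-\frac12|v|^2$,
$$\frac12\iint_{Q_{t_1}}m|v|^2=\int u(t_1)m_{t_1}-\int\Psi m_T-\iint_{Q_{t_1}}mp\le C.\qedhere$$
\end{proof}

\section{Space regularity}\label{SecSpace}

Let $\eta(t)$ be a smooth cut-off with $\eta=0$ on $[0,t_1]$ and $\eta=1$ on $[\tau,T]$. Our aim is to bound
$$E=\iint_Q\eta^2\big(g'(m)|\nabla m|^2+m|\nabla^2u|^2\big).$$
We start with a weighted, differential version of the translation estimates of \cite{PS,GM,GMST}.

\begin{lemma}\label{energy}
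Let $(\partial,b)$ be either $(\partial_{x_k},e_k)$ or $(\partial_t,\nabla u)$, and let $w=\partial u$. For every continuous $W\ge0$,
\begin{multline*}
\iint_Q\eta^2W(w)\big(g'(m)|\partial m|^2+m|\nabla w|^2\big)\\
\le2\int_{\{t=T\}}mW(w)\,b\cdot\nabla w+4\iint_Q\eta'^2mW(w)|b|^2 .
\end{multline*}
\end{lemma}
\begin{proof}
The function $\mu=\partial m$ satisfies
$$\mu=\nabla\cdot(mb),\qquad \Dt w=-g'(m)\mu,\qquad \partial_t\mu+\nabla\cdot(\mu v)=\nabla\cdot(m\nabla w).$$
Let $\Phi'=W$ and $Y(t)=-\int\Phi(w)\mu=\int mW(w)\,b\cdot\nabla w$. Then
$$Y'=\int W(w)\big(g'(m)\mu^2+m|\nabla w|^2\big).$$
Multiply by $\eta^2$, integrate by parts in time, and use $2|\eta\eta'||b||\nabla w|\le\frac12\eta^2|\nabla w|^2+2\eta'^2|b|^2$.
\end{proof}

Taking $W=1$ and summing over $k$, we get
\begin{equation}\label{E}
E\le2\int m_T\Delta\Psi+C .
\end{equation}
In Case I this already bounds $E$. In Case II, $\Delta\Psi$ is only a distribution of negative order in the limit, and we need some regularity of $m_T$.

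The usual trace theorem, applied to $m^{q/2}$, is too weak where $m$ is small. Instead we localize in the values of $(m,v)$. Where $m\approx\lambda$ and $v$ is within
$$c(\lambda):=\sqrt{\chi(\lambda)}$$
of a fixed vector $\xi$, the equation is uniformly elliptic in a frame moving with velocity $\xi$, once time is rescaled by $c(\lambda)$. We apply the trace theorem in each of these frames and integrate over $(\lambda,\xi)$. Cut-off functions of the gradient supported away from the degeneracy are also the basic objects in \cite{CF}.

\begin{proposition}\label{trace}
In Case II, the final density $f=m_T$ satisfies
$$\int_{\T}\int_{B_1}\frac{c(f(x))}{f(x)}\,\frac{(f(x)-f(x+y))_+^2}{|y|^{d+1}}\,dy\,dx\le C(E+1).$$
\end{proposition}
\begin{proof}
Write $[z]^2=\int_{\T}\int_{B_1}|z(x)-z(x+y)|^2|y|^{-d-1}dy\,dx$, so that $[z]^2\le C\sum_k|k||\hat z(k)|^2$. If $z$ is Lipschitz on $\overline Q$ and $z(0)=0$, then for every $\xi\in\R^d$
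$$|\hat z(T,k)|^2=2\,\mathrm{Re}\int_0^T\overline{\hat z}\,(\partial_t+2\pi i\,\xi\cdot k)\hat z\,dt .$$
Consequently, for every $c>0$,
\begin{equation}\label{frame}
c\,[z(T)]^2\le C_d\iint_Q\big(|(\partial_t+\xi\cdot\nabla)z|^2+c^2|\nabla z|^2\big).
\end{equation}

Fix a Lipschitz function $a\ge0$ supported in $[\frac14,2]$, with $a(s)=(s-\frac14)_+$ for $s\le1$. Fix also $\psi\in C_c^\infty(B_1)$ with $\|\psi\|_{L^2}=1$. For $\lambda>0$ and $\xi\in\R^d$ define
$$\zeta_{\lambda,\xi}=a\Big(\frac m\lambda\Big)\psi\Big(\frac{v-\xi}{c(\lambda)}\Big),\qquad \Sigma_{\lambda,\xi}=\Big\{\frac\lambda4\le m\le2\lambda,\ |v-\xi|\le c(\lambda)\Big\}.$$
On $\Sigma_{\lambda,\xi}$, the numbers $c(m)$ and $c(\lambda)$ are comparable by \eqref{chin}. By \eqref{lagr} we have $|\Dt m|=m|\Delta u|$ and $|\Dt v|=c(m)^2|\nabla m|/m$. Omitting the indices, we deduce that
$$|(\partial_t+\xi\cdot\nabla)\zeta|+c(\lambda)|\nabla\zeta|\le|\Dt\zeta|+2c(\lambda)|\nabla\zeta|\le C\Big(|\nabla^2u|+c(m)\frac{|\nabla m|}m\Big)1_\Sigma .$$
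Apply \eqref{frame} to $z=\eta\zeta$ with $c=c(\lambda)$, and multiply by $\lambda$. As $c(m)^2/m=g'(m)$,
$$\lambda c(\lambda)[\zeta_{\lambda,\xi}(T)]^2\le C\iint_{\Sigma_{\lambda,\xi}}\Big(\eta^2\big(m|\nabla^2u|^2+g'(m)|\nabla m|^2\big)+\eta'^2m\Big).$$
We integrate this against $\frac{d\lambda}\lambda\frac{d\xi}{c(\lambda)^d}$. For each $(t,x)$, the set of $(\lambda,\xi)$ with $(t,x)\in\Sigma_{\lambda,\xi}$ has measure $|B_1|\log8$. So the right-hand side contributes at most $C(E+1)$.

On the left, $\xi\mapsto\zeta_{\lambda,\xi}(T,x)$ has norm $a(f(x)/\lambda)$ in $L^2(c(\lambda)^{-d}d\xi)$. The triangle inequality in this space eliminates the velocity and gives
$$\int_0^\infty c(\lambda)\,[a(f/\lambda)]^2\,d\lambda\le C(E+1).$$
To conclude, observe that if $s>s'>0$ and $s\le\lambda\le2s$, then $a(s/\lambda)-a(s'/\lambda)\ge(s-s')/4s$. Hence
$$\int_0^\infty c(\lambda)\,|a(s/\lambda)-a(s'/\lambda)|^2d\lambda\ge C^{-1}\frac{c(s)}s(s-s')^2 .\qedhere$$
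\end{proof}

\begin{proposition}\label{Ebound}
In Cases I and II we have $E\le C$.
\end{proposition}
\begin{proof}
Only Case II remains. Let $f=m_T$ and $V=\nabla\Psi_2$, and put
$$I(r)=\int(f*\rho_r)\,\nabla\cdot(V*\rho_r),\qquad \delta(x,r)=\fint_{B(x,r)}(f(x)-f(y))_+\,dy .$$
Then $I(0^+)=\int f\Delta\Psi_2$ and $|I(1)|\le C$. Since $\rho$ is even,
$$I'(r)=2\int(f*\partial_r\rho_r)\,\nabla\cdot(V*\rho_r).$$
The kernels $\partial_r\rho_r$ and $\nabla\rho_r$ have zero mean, are supported in $B_{r/2}$, and are bounded by $Cr^{-d-1}$. Therefore
$$|f*\partial_r\rho_r|(z)\le\frac Cr\fint_{B(z,r/2)}\delta(x,r)\,dx,$$
and $|\nabla\cdot(V*\rho_r)|(z)\le CO_V(x,r)/r$ for every $x\in B(z,r/2)$. It follows that
$$\Big|\int f\Delta\Psi_2\Big|\le C+C\int_{\T}\int_0^1\delta(x,r)\,O_V(x,r)\,\frac{dr}{r^2}\,dx .$$
Write $c=c(f(x))$. We use $\delta\le f$ where $O_V\ge c$, and Young's inequality elsewhere, to get
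$$\delta\,O_V\le\ve\,\frac cf\,\delta^2+C_\ve f\min\Big\{O_V,\frac{O_V^2}c\Big\}.$$
By Jensen's inequality and Proposition \ref{trace}, the first term contributes at most $C\ve(E+1)$. For a suitable $\ve$ we thus have
$$\Big|\int f\Delta\Psi_2\Big|\le\frac E4+C+C\mathcal N,\qquad \mathcal N=\int_{\T}\int_0^1f\min\Big\{O_V,\frac{O_V^2}c\Big\}\frac{dr}{r^2}\,dx .$$

Recall that $c\ge C^{-1}f^{(q-1)/2}$. If $q\le3$, then $f/c\le Cf^{(3-q)/2}\le C$ by Proposition \ref{bound}. Hence $\mathcal N\le C\|V\|^2_{H^{1/2}}$.

If $q>3$, put $h=V^\#(x)$. Since $\frac12<\alpha<1$ and $1-\frac1\alpha=-\frac2{q-1}$,
$$f\int_0^\infty\min\Big\{hr^\alpha,\frac{h^2r^{2\alpha}}c\Big\}\frac{dr}{r^2}=C_\alpha\,f\,c^{1-1/\alpha}h^{1/\alpha}\le Ch^{1/\alpha}.$$
Hence $\mathcal N\le C\int(V^\#)^{1/\alpha}$.

In both ranges, \eqref{E} and $\Delta\Psi_1\le d\Lambda$ give $E\le E/2+C$. As the solution is smooth, $E$ is finite, and the claim follows.
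\end{proof}

\begin{theorem}\label{space}
In Cases I and II, every minimizer of $\B$ satisfies $\nabla J(m)\in L^2(Q_\tau)$ for every admissible $J$ and every $\tau\in(0,T)$.
\end{theorem}
\begin{proof}
By Propositions \ref{approx} and \ref{bound}, $J_n(m^n)\to J(m)$ boundedly a.e.\ in $Q_\tau$. By \eqref{GnJn} and Proposition \ref{Ebound}, $\nabla J_n(m^n)$ is bounded in $L^2(Q_\tau)$.
\end{proof}

\section{Time regularity}\label{SecTime}

No pointwise bound on the velocity is needed for the time derivative. In Case II we replace it by a suitable choice of the weight in Lemma \ref{energy}.

\begin{proposition}\label{time}
In Cases I and II, the smooth solutions of Proposition \ref{approx} satisfy $\iint_{Q_\tau}g'(m)|\partial_tm|^2\le C$.
\end{proposition}
\begin{proof}
In Case I use Lemma \ref{energy} with $\partial=\partial_t$ and $W=1$. Its last term is bounded by Proposition \ref{bound}. Let $P(s)=sg(s)-G(s)\ge0$, so that $m\nabla p=\nabla P(m)$. Since $\nabla\partial_tu=\nabla^2u\nabla u-\nabla p$, the boundary integral equals
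$$\int m_T\nabla^2\Psi(\nabla\Psi,\nabla\Psi)+\int P(m_T)\Delta\Psi\le\Lambda\|\nabla\Psi\|_\infty^2+d\Lambda\int P(m_T).$$
This is bounded because $m_T$ is.

In Case II let $A=\|\nabla\Psi\|_\infty$. Use Lemma \ref{energy} with $\partial=\partial_{x_k}$ and $W(w)=(w^2-A^2)_+$. The boundary integral vanishes, and $W(w)\le w^2\le A^2+W(w)$. Hence
$$\iint_Q\eta^2g'(m)\,|\partial_{x_k}u|^2|\partial_{x_k}m|^2\le A^2E+4\iint_Q\eta'^2m|v|^2\le C .$$
Finally, $\partial_tm=m\Delta u+\nabla u\cdot\nabla m$ gives
$$g'(m)|\partial_tm|^2\le2d\,\chi(m)\,m|\nabla^2u|^2+2d\sum_kg'(m)|\partial_{x_k}u|^2|\partial_{x_k}m|^2,$$
and $\chi(m)\le C$ on $Q_\tau$ by \eqref{chin} and Proposition \ref{bound}.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $G$ satisfy (Hsuper). Assume either (Hconc), or both (Hq) and (Htrace). Then, for every minimizer $(m,v)$ of $\B$, every admissible $J$ and every $\tau\in(0,T)$,
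$$J(m)\in H^1\big((\tau,T)\times\T\big),$$
with a bound which does not depend on $\mo$. Under (Hq) one can take $J(m)=m^{q/2}$.
\end{theorem}
\begin{proof}
By \eqref{GnJn} and Propositions \ref{bound}, \ref{Ebound} and \ref{time}, the sequence $J_n(m^n)$ is bounded in $H^1(Q_\tau)$, independently of $\mo$. It converges a.e.\ to $J(m)$ by Proposition \ref{approx}.
\end{proof}

\begin{remark}
By Lemma \ref{J}, this contains \cite[Theorem 5.6]{PS}. It also applies to penalizations such as $e^m-1$, for which (Hpol) fails, and to final costs with concave corners, such as the distance to a closed set squared.
\end{remark}

\section{Optimality of the assumptions on the final cost}\label{SecSharp}

In this section $G(s)=s^q/q$ if $q>1$, and $G(s)=s\log s-s$ if $q=1$. The optimal density is then unique. We first show that $H^{3/2}$ is necessary, whatever the value of $q$.

\begin{proposition}\label{necessary}
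Let $\Psi\in C^{1,\beta}$ with $0<\beta<1$, let $\mo\equiv1$, and let $T$ be small enough, depending on $\Psi$. If $m^{q/2}\in H^1(Q_\tau)$ for some $\tau<T$, then $\Psi\in H^{3/2}$.
\end{proposition}
\begin{proof}
We first construct the solution by perturbation. For $\xi=(\xi_0,\xi')\in\R^{1+d}$ let $L(\xi)=G^*(-\xi_0+\frac12|\xi'|^2)$. Near the set $\{-\xi_0+\frac12|\xi'|^2=g(1)\}$ this function is smooth, with positive definite Hessian. There $L'(Du)=(-m,m\nabla u)$, with $m=g^{-1}(p[u])$. We look for $u\in C^{1,\beta}(\overline Q)$ with $u(T)=\Psi$ and
\begin{equation}\label{weak}
\iint_Q\big(L'(Du)+e_0\big)\cdot D\phi=0\qquad\text{for all }\phi\in C^1(\overline Q)\text{ with }\phi(T)=0 .
\end{equation}
This is the continuity equation for $(m,-\nabla u)$ with initial datum $1$.

We use the norm $\|f\|_*=\|f\|_\infty+T^\beta[f]_{C^{0,\beta}(\overline Q)}$ and the approximate solution
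$$F=\Psi+(T-t)\big(g(1)-\tfrac12|\nabla\Psi|^2*\rho_T\big).$$
Up to errors of norm at most $CT^\beta$, we have $DF=(\frac12|\nabla\Psi|^2-g(1),\nabla\Psi)$, and hence $L'(DF)+e_0=(0,\nabla\Psi)$. Moreover,
$$\iint_Q\nabla\Psi\cdot\nabla\phi=\iint_Q(\nabla\Psi-\nabla\Psi*\rho_T)\cdot\nabla\phi+\iint_Qt\,\Delta(\Psi*\rho_T)\,\partial_t\phi ,$$
where both coefficients on the right have norm at most $CT^\beta$. For $w=u-F$, problem \eqref{weak} thus becomes
$$\iint_QL''(DF)Dw\cdot D\phi=\iint_Q\big(H+R(Dw)\big)\cdot D\phi,\qquad w(T)=0 .$$
Here $\|H\|_*\le CT^\beta$, and $R$ is a Taylor remainder, which satisfies $R(0)=0$ and, for small arguments, $\|R(X)-R(X')\|_*\le C(\|X\|_*+\|X'\|_*)\|X-X'\|_*$.

The linear problem, with $R=0$ and any $H$, has a unique solution, and $\|Dw\|_*\le C\|H\|_*$ uniformly for small $T$. To see this, dilate the variables by $1/T$. The slab then has height one, and the coefficients are uniformly elliptic and bounded in $C^{0,\beta}$. Testing with $we^{-\ve|x-x_0|}$ and using the Poincar\'e inequality in $t$, we bound $w$ in $H^1$ on every unit cube by $C\|H\|_\infty$. The local $C^{1,\beta}$ estimates for the Dirichlet and conormal problems (\cite[Section 8.11]{GT}, \cite[Chapter 5]{Lie}) give the claim.

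For small $T$, the contraction principle now provides a solution of \eqref{weak}, with $m$ continuous and $\frac12\le m\le2$. By \eqref{gap}, this $m$ is the optimal density.

If $m^{q/2}\in H^1(Q_\tau)$, then $m\in H^1(Q_\tau)$, and the continuity equation gives
$$\Delta u=(\partial_tm-\nabla m\cdot\nabla u)/m\in L^2(Q_\tau).$$
Hence $\nabla^2u\in L^2(Q_\tau)$ and $\partial_t\nabla u=\nabla^2u\nabla u-\nabla g(m)\in L^2(Q_\tau)$. So $\nabla u\in H^1(Q_\tau)$, and its trace $\nabla\Psi$ belongs to $H^{1/2}$.
\end{proof}

For $q>3$ there is a stronger obstruction, which comes from regions of low density. We shall exhibit it by means of a sequence of isolated, increasingly dilute groups of players.

\begin{proposition}\label{example}
Let $q>3$ and $\alpha=\frac{q-1}{q+1}$. Let $\omega$ be a concave modulus of continuity with $\limsup_{r\to0}\omega(r)/r^\alpha=\infty$. For every small enough $T$ there are $\mo\in C^\infty(\T)$ and $\Psi\in C^{1,\omega}(\T)$ such that $\nabla m^{q/2}\notin L^2(Q_\tau)$ for all $\tau<T$.
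\end{proposition}
\begin{proof}
\emph{Step 1: the data.} For $k\ge0$ let $w_k=2^{-k-2}$ and $S_k=\{x\in\T:2w_k<x_1<3w_k\}$. Fix $\varphi\in C_c^\infty((0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac14,\frac34]$. Set
$$\mo=M_k\,\varphi(x_1/w_k-2)\ \text{ on }S_k,\qquad \mo=0\ \text{ elsewhere}.$$
The numbers $M_k\in(0,w_k^k]$, $k\ge1$, will be chosen very small, and $M_0\le8$ is then determined by $\int\mo=1$. Thus $\mo$ is smooth, and $h:=\mo^{\,q-1}\in C^2$ satisfies $|\nabla^2h|\le A$, with $A$ independent of these choices and of $T$. Since $h\ge0$, we also have $|\nabla h|^2\le2Ah$.

For $k\ge1$ put
$$c_k=M_k^{(q-1)/2},\qquad s_k=w_kM_k,\qquad r_k=c_ks_k,\qquad\text{so that}\quad c_k=(r_k/w_k)^\alpha .$$
Fix $F\in C_c^\infty((0,1))$ such that $f=F'$ has $\|f\|_{L^2}=1$. In the middle half of $(2w_k,3w_k)$ place $\lfloor w_k/2r_k\rfloor$ disjoint intervals of length $r_k$, which we call cells. Let $f_k$ and $F_k$ be the functions of $x_1$ equal to $f$ and $F$, rescaled, on each cell, and to zero elsewhere. Define
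$$\Psi=\sum_{k\ge1}\psi_k,\qquad \psi_k=c_kr_kf_k .$$
By the assumption on $\omega$, we can take $M_k$ arbitrarily small with $c_k\le\omega(r_k)$. Then
$$|\nabla\psi_k(x)-\nabla\psi_k(y)|\le Cc_k\min\{1,|x-y|/r_k\}\le C\omega(|x-y|).$$
The supports being disjoint, $\Psi\in C^{1,\omega}$. We also require $s_k\max\{1,\|f\|_\infty\}\le T$. As $h=c_k^2$ on the cells, this gives $|\Psi|\le Th$.

\emph{Step 2: the groups do not interact.} Let $b(t)=3T-t-t^2/T$, so that $T\le b\le3T$, $1\le-b'\le3$ and $b''=-2/T$. Put $h_\ve=h+\ve$ and $U_\ve=b\,h_\ve$. If $AT^2$ is small, then $h_\ve\le p[U_\ve]\le4h_\ve$ and $p[-U_\ve]\le0$. Using $\chi=(q-1)p$, we also find
$$\Q U_\ve\le\big(-2/T+CAT+CA^2T^3\big)h_\ve\le0 .$$
The computation leading to \eqref{convex} applies to $U_\ve$, whose initial density is at least $\mo$. Letting $\ve\to0$, we see that $U=bh$ satisfies $\A(U+\phi)\ge\A(U)$ for every Lipschitz $\phi\ge0$ with $\phi(T)=0$.

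Let $u$ be Lipschitz with $u(T)=\Psi$. From $\A(u\wedge U)+\A(u\vee U)=\A(u)+\A(U)$ we deduce that $\A(u\wedge U)\le\A(u)$. Taking next the maximum with $-U$ does not increase $\A$, because $G^*(p[-U])=0$. Neither operation changes $u(T)$. By Theorem \ref{duality}, there is thus a sequence with $|u_j|\le U$, $u_j(T)=\Psi$ and $\A(u_j)\to-\min\B$.

Let $Z$ be the interior of $\{h=0\}$. On $(0,T)\times Z$ we have $p[u_j]=0$, so \eqref{gap} gives $m=0$ there. The set $Z$ contains the boundary of each $S_k$. Consequently the restriction of $(m,v)$ to $S_k$ solves the continuity equation and has mass at most $M_kw_k$. It minimizes the cost among flows compactly supported in $S_k$ with the same initial datum.

\emph{Step 3: each group oscillates near the final time.} Fix $k\ge1$. We drop it from $S,M,c,s,r,w,\psi$, and put $\mathcal E=Mcrw$. The positive constants $C$ and $\kappa_i$ below do not depend on $k$. With $\sigma(t)=(1-(T-t)/s)_+$, consider in $S$ the competitor
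$$\tilde m=\mo-\ve M\sigma f_k,\qquad \tilde m\tilde v=\ve M\sigma'rF_k\,e_1 ,$$
where $\ve\|f\|_\infty\le\frac12$. Its kinetic energy is at most $C\ve^2Mr^2w/s=C\ve^2\mathcal E$. Since $f$ has zero mean, its congestion cost exceeds $T\int_SG(\mo)$ by at most $C\ve^2M^qsw=C\ve^2\mathcal E$. Its final cost is at most $-\ve\mathcal E/4$. Fixing $\ve$ small and writing $K=\int_0^T\int_Sm|v|^2$, we obtain
$$\frac K2+\int_0^T\!\!\int_S\big(G(m)-G(\mo)\big)+\int\psi\,dm_T\le-2\kappa_1\mathcal E .$$
By convexity and the continuity equation, the middle term is at least
$$\int_0^T\!\!\int_Sh\,(m-\mo)=\int_0^T\!\!\int_S(T-t)\nabla h\cdot mv\ge-\frac K4-C\frac{Mc^4}w .$$
Here $Mc^4/w=\mathcal E\,M^{q-2}/w^3$. For $M$ small enough, depending on $k$, we conclude that
$$\frac K4+\int\psi\,dm_T\le-\kappa_1\mathcal E .$$
As $|\int\psi\,dm_T|\le C\mathcal E$, this also gives $K\le C\mathcal E$. Therefore
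$$\Big|\int\psi\,d(m_T-m_t)\Big|\le Cc\sqrt{(T-t)MwK}\le C\mathcal E\sqrt{(T-t)/s},$$
and so $|\int\psi\,dm_t|\ge\kappa_1\mathcal E/2$ whenever $T-t\le\kappa_2s$.

\emph{Step 4: conclusion.} Suppose that $\nabla m^{q/2}\in L^2(Q_\tau)$. Take $k$ large and $t$ as above. For each cell and each value of $(x_2,\dots,x_d)$, define $a\ge0$ by requiring that $a^{q/2}$ be the mean of $m_t^{q/2}$ on that segment. Since $\psi$ has zero mean on each such segment, Step 3 gives $\int|m_t-a|\ge\kappa_3Mw$, the integral being taken over the cells. By the inequalities of Jensen and Poincar\'e, for a.e.\ such $t$,
$$\kappa_3^qM^qw\le\int|m_t-a|^q\le\int|m_t^{q/2}-a^{q/2}|^2\le r^2\int_S|\nabla m_t^{q/2}|^2 .$$
Integrating in time, we obtain
$$\int_\tau^T\!\!\int_{S_k}|\nabla m^{q/2}|^2\ge\kappa_4\frac{M^qws}{r^2}=\kappa_4 .$$
The sum over $k$ diverges, a contradiction.
\end{proof}

Let us say that $\Psi$ is \emph{regularizing} if $m^{q/2}\in H^1(Q_\tau)$ for all $T>\tau>0$ and all initial densities with $\inf\B<\infty$.

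\begin{corollary}\label{sharp}
\begin{enumerate}
\item Let $1\le q\le3$ and $0<\beta<1$. A function $\Psi\in C^{1,\beta}(\T)$ is regularizing if and only if $\Psi\in H^{3/2}(\T)$. In particular, all functions in $C^{1,\beta}$ are regularizing if and only if $\beta>\frac12$.
\item Let $q>3$ and let $\omega$ be a concave modulus of continuity. All functions in $C^{1,\omega}(\T)$ are regularizing if and only if $\omega(r)=O(r^{(q-1)/(q+1)})$ as $r\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} and Remark \ref{classes} with Propositions \ref{necessary} and \ref{example}. For the second sentence of (1), note that $C^{1,\beta}\subset H^{3/2}$ if $\beta>\frac12$, while $\sum_j2^{-3j/2}\cos(2^{j+1}\pi x_1)$ belongs to $C^{1,1/2}\setminus H^{3/2}$.
\end{proof}

\begin{remark}
Letting $q\to\infty$, we see that no class $C^{1,\beta}$ with $\beta<1$ can replace (Hconc) in a statement valid for every $G$. Two questions are left open. The Dini condition in (Htrace) was used only in Proposition \ref{bound}, and we do not know how far it can be weakened. For $q>3$ we have found the optimal modulus of continuity, but not a characterization of the individual regularizing functions.
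\end{remark}

\end{document}
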